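# Spacing distributions for singular billiards: arbitrary order and arbitrary residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-th nearest-neighbor spacing distribution $P_n(s)$ of a Poisson spectrum perturbed by a point scatterer is written exactly as the mean value of an elementary non-negative function. It is then proved that $P_n(s)$ is asymptotic to the smaller of $s^{n-1}e^{-s}/(n-1)!$ and $s^{n+1}e^{-s}/(n+1)!$ as $n+s\to\infty$, uniformly in $n\ge1$ and $s\ge s_0>0$. The necessary and sufficient condition on the residues for this law is found. For $n=0$ the exact decay exponent is computed for unbounded residues. It equals the known saddle-point value for bounded and Porter–Thomas residues, but it can be strictly smaller even when the saddle point exists. The same distributions are obtained, with no conjectural input, for large star graphs and long rectangles.

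## 1 Introduction

Quantum levels are expected to follow Poisson statistics for generic integrable systems [1] and random matrix statistics for chaotic ones [2]. Intermediate statistics combine level repulsion with an exponential tail of the spacing distribution. The standard example is a rectangular billiard with a point scatterer [3, 4]. Its levels, in units of the mean spacing, solve

$$F(E)\equiv\sum_j\frac{r_j}{E-e_j}=c.\tag{1}$$

Here $e_j$ are the unperturbed levels, $c$ is the inverse of the renormalized coupling constant, and the residues $r_j>0$ have mean $\langle r\rangle=1$. Periodic boundary conditions give $r=1$. Dirichlet conditions with a generic scatterer give $r=4\sin^2\phi_1\sin^2\phi_2$ with uniform angles.

For Poisson $e_j$, Bogomolny, Gerland and Schmit [5] computed the two-point function and found level repulsion. Bogomolny, Giraud and Schmit [6] studied the density $P_n(s)$ of the distance between two levels with $n$ levels in between. They expressed it through double oscillatory integrals. For $P=P_0$ and $s\to\infty$ they obtained

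$$P(s)\sim\frac{\langle e^{rv}\rangle^2}{\sqrt{2\pi s\,v\langle re^{rv}\rangle}}\,e^{-s\langle e^{rv}\rangle},\qquad \langle r\,\mathrm{Ei}(rv)\rangle=-|c|,\tag{2}$$

with an extra factor 2 when $c=0$. For fixed $n\ge1$ they found

$$P_n(s)\sim p_{n-1}(s),\qquad p_m(s)=\frac{s^m}{m!}e^{-s}.\tag{3}$$

The same two-point function occurs for star graphs with nearly equal bonds [7], and the random function $F$ was studied rigorously in [8]. On two-dimensional tori a fixed self-adjoint extension leaves the spacing law unchanged [9], so keeping $c$ fixed requires tuning the scatterer with the energy. On the cubic three-torus, where the unperturbed spectrum is arithmetic, repulsion and the limiting spacing law are known [10, 11]. To our knowledge, (2) and (3) remain the best published large-distance results for Poisson levels.

They have two limitations. Equation (3) is restricted to fixed $n$. Moreover, both formulas were derived with bounded residues in view, whereas residues are unbounded for the Porter–Thomas law and for star graphs with short bonds.

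The purpose of this paper is to remove both limitations. We prove the uniform law

$$P_n(s)\sim\min\{p_{n-1}(s),\,p_{n+1}(s)\},\qquad n+s\to\infty,\quad n\ge1,\quad s\ge s_0>0,\tag{4}$$

and determine exactly the residue laws for which it holds. They include both billiard laws above. We also replace the exponent in (2) by a min–max formula, which reveals a second mechanism for large gaps.

Section 2 derives a positive exact formula for $P_n$. Section 3 treats $n=0$ and Section 4 treats $n\ge1$. Section 5 gives two deterministic systems for which the Poisson assumption can be justified. Technical estimates and integrals are collected in the Appendix.

## 2 Exact formalism

### 2.1 Preliminary definitions

Let $\nu$ be any probability law on $(0,\infty)$ with mean 1, and put $\bar\nu(u)=\nu((u,\infty))$. The poles $(e_j,r_j)$ form a Poisson process of intensity $de\,\nu(dr)$. By reflection we may take $c\ge0$.

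The sum (1) is the limit of the sums over $|e_j|<L$. It converges almost surely: $F(0)$ is a sum of independent symmetric terms with a Cauchy limit (cf. [8]), and the series for $F(E)-F(0)$ converges absolutely. The levels interlace with the poles and form a stationary process of density 1.

Fix $s>0$. Let $M$ be the number of poles in $(0,s)$, and set

$$X=s\,(F(0)-c),\qquad Y=s\,(c-F(s)).$$

A pole at $e=sy$ contributes to $(X,Y)$ the vector

$$J(y,r)=\Big(-\frac ry,\,-\frac r{1-y}\Big).\tag{5}$$

We call it inner if $0<y<1$ and outer otherwise. The symbols $\mathbb P_m$ and $\mathbb E_m$ denote conditioning on $M=m$. The inner poles are then $m$ independent points with uniform $y$, and the outer poles have intensity $s\,dy\,\nu(dr)$.

Under $\mathbb P_0$ one has $X+Y>0$, and $(X,Y)$ is distributed as a Lévy process at time $s$. For $v,w\ge0$,

$$\mathbb E_0\,e^{-vX-wY}=e^{-s\Phi(v,w)},$$

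$$\Phi(v,w)=c(w-v)+\mathrm{p.v.}\!\int_{y\notin[0,1]}\Big\langle1-\exp\Big(\frac{rv}y+\frac{rw}{1-y}\Big)\Big\rangle dy.\tag{6}$$

We put $\Phi=-\infty$ when the mean value diverges. The pair $(X,Y)$ has a density (see the Appendix), so $\Phi$ is strictly concave where it is finite.

### 2.2 The spacing distributions

By definition, $P_n(E'-E)\,dE\,dE'$ is the mean number of pairs of levels $E<E'$ that enclose exactly $n+1$ poles. To a level $E$ attach the unit vector

$$\psi_j=\frac{\sqrt{r_j}}{(E-e_j)\sqrt{|F'(E)|}},$$

and to $E'$ the analogous vector $\psi'$. They are orthogonal because $F(E)=F(E')$. Lagrange's identity therefore gives

$$1=\frac12\sum_{j\ne k}(\psi_j\psi_k'-\psi_k\psi_j')^2.$$

Insert this into the sum over pairs of levels. By the Mecke formula [12], the sum over $j\ne k$ becomes an integral over the positions $e_1,e_2$ of two poles added to the process. Their residues $\rho,\rho'$ are independent with law $\nu$. All mean values below include them.

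We now change variables from $(e_1,e_2)$ to $(E,E')$. Implicit differentiation gives $\partial E/\partial e_i=\psi_i^2$, so the Jacobian is $(\psi_1\psi_2')^2-(\psi_2\psi_1')^2$. Each pair $(e_1,e_2)$ that produces the levels $E,E'$ thus has weight

$$\frac12\left|\frac{\tau-1}{\tau+1}\right|,\qquad \tau=\frac{\psi_1\psi_2'}{\psi_2\psi_1'}=\frac{(E-e_2)(E'-e_1)}{(E-e_1)(E'-e_2)}.\tag{7}$$

This step requires the Jacobian to vanish only on a null set. The value $\tau=1$ means $e_1=e_2$. To treat $\tau=-1$, translate both added poles to the right. Relative to them both levels move strictly to the left, since $\psi_1^2+\psi_2^2<1$ and likewise for $\psi'$. When $\tau<0$, the derivatives

$$\partial_E\log|\tau|=\frac{e_2-e_1}{(E-e_1)(E-e_2)},\qquad \partial_{E'}\log|\tau|=\frac{e_1-e_2}{(E'-e_1)(E'-e_2)}$$

have the same sign. Hence $\tau$ has non-zero derivative under the translation, and $\{\tau=-1\}$ is a null set.

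It remains to find the added poles. Take $E=0$, $E'=s$, $e_i=sy_i$, and write $q_i=(1-y_i)/y_i$ and $R=\rho+\rho'$. The two quantization conditions read

$$X-R=\rho q_1+\rho'q_2,\qquad Y-R=\frac\rho{q_1}+\frac{\rho'}{q_2},$$

and $\tau=q_1/q_2$. Multiplying them gives

$$D\equiv(X-R)(Y-R)-(\rho-\rho')^2=\rho\rho'\,\frac{(\tau+1)^2}{\tau}.\tag{8}$$

If $D<0$ or $D>4\rho\rho'$, there are two real roots $\tau$ and $1/\tau$. Each determines one solution through $q_2=(X-R)/(\rho\tau+\rho')$. If $0<D<4\rho\rho'$, there is none. The degenerate cases lie on curves in the $(X,Y)$-plane and have probability zero. The weights (7) add up to

$$W=\sqrt{\Big(1-\frac{4\rho\rho'}D\Big)_+}.\tag{9}$$

An added pole is inner exactly when $q_i>0$. The number of added inner poles is therefore

$$\iota=\begin{cases}2&\text{if }D>0\text{ and }X,Y>R,\\ 1&\text{if }D<0,\\ 0&\text{if }D>0\text{ and }X,Y<R.\end{cases}$$

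Requiring $M+\iota=n+1$, we obtain for every $\nu$, $c$ and $n\ge0$

$$\boxed{P_n(s)=p_{n-1}\,\mathbb E_{n-1}[W;\iota=2]+p_n\,\mathbb E_n[W;\iota=1]+p_{n+1}\,\mathbb E_{n+1}[W;\iota=0]}\tag{10}$$

where $p_{-1}=0$. We always use this version of the density. The two added poles give an exact form to the "dipole" picture by which (3) was explained in [6].

As a check, take $r=1$ and keep formally the first order in $s$, which comes from a single pole. Then $W=\sqrt{3/(4-(2y-1)^2)}$ for $|2y-1|<2$, and $W=0$ elsewhere. Its integral over $y$ is $\pi\sqrt3/2$, the slope found in [5].

### 2.3 Estimates of the weight

One has $W\le1$ if $\iota\ne1$ and $W\ge1$ if $\iota=1$. In all cases

$$|W-1|\le2\sqrt{\rho\rho'/|D|}.\tag{11}$$

The singularity at $D=0$ is controlled by two facts proved in the Appendix.

**(A)** Let $s\ge s_0>0$ and $\ell=m+s$. Under $\mathbb P_m$ the densities of $X$ and of $Y$ are $O(1/\ell)$, and $\mathbb E_m|W-1|=O(1/\ell)$. The last bound improves to $o(1/\ell)$ if $|X|/\ell$ and $|Y|/\ell$ tend to infinity in probability.

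**(B)** Fix $(v,w)$ with $\Phi(v,w)$ finite. Let $\mathbb E^{v,w}$ be the mean for the law $e^{s\Phi-vX-wY}d\mathbb P_0$. For $\beta=0$ or $1/2$,

$$\mathbb E^{v,w}\,|X-g(Y)|^{-1/2}|Y-a|^{-\beta}\le C,$$

uniformly in $s\ge1$, real $a$ and measurable $g$. In particular, for fixed $\rho,\rho'$, one has $\mathbb E^{v,w}W\le1+C\sqrt{\rho\rho'}$.

## 3 Asymptotics of the nearest-neighbor distribution

In this section we assume that the limit

$$b=-\lim_{u\to\infty}u^{-1}\log\bar\nu(u)\in[0,\infty]\tag{12}$$

exists. Bounded residues have $b=\infty$. For $0\le x\le1$ define

$$T_x=x^2X+(1-x)^2Y,\qquad \kappa(x)=1+\sup_{0\le t\le b}\Phi\big(tx^2,\,t(1-x)^2\big).\tag{13}$$

The function $\Phi$ is finite and continuous on $[0,b)^2$. The Appendix gives

$$\Phi(v,0)=\langle e^{rv}-1-rv\,\mathrm{Ei}(rv)\rangle-cv,\qquad \Phi(0,v)=\Phi(v,0)+2cv,\tag{14}$$

$$(\partial_v+\partial_w)\Phi=2\big\langle re^{r(v+w)}K_0(2r\sqrt{vw})\big\rangle.\tag{15}$$

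### 3.1 The exponent

Here $(X,Y)$ has the law $\mathbb P_0$. Let $(y,r)$ be an independent inner pole and put $S=R+r$. Equation (10) gives

$$\mathbb E_0[W;A_0]\le e^sP(s)\le\mathbb E_0[W;A_0]+s\,\mathbb P_0(A_1),\tag{16}$$

where

$$A_0=\Big\{\frac{XY+4\rho\rho'}{X+Y}<R\Big\},\qquad A_1=\Big\{X<R+\frac ry,\ \ Y<R+\frac r{1-y}\Big\}.$$

The minimum of $T_x$ over real $x$ is $XY/(X+Y)$. If $X,Y>0$, it is attained in $(0,1)$. Also $T_y<S$ on $A_1$. So on $A_0\cup A_1$ one of three alternatives holds:

- $X\le0$, to which we assign $x=1$;
- $Y\le0$, to which we assign $x=0$;
- $X,Y>0$ and $T_x\le S$ for some $x\in[0,1]$.

For a compact set $K\subset[0,1]$, let $B_K$ be the event that an alternative holds with $x\in K$.

*Upper bound.* Let $b>0$, and suppose $\kappa(x)>\kappa'$ on $K$. By concavity, for each $x\in K$ we can choose $t<t'<b$ such that $(v,w)=(tx^2,t(1-x)^2)$ satisfies $1+\Phi(v,w)>\kappa'$. For all $x'$ near $x$ one has $v\le t'x'^2$ and $w\le t'(1-x')^2$. Thus $B_K$ is covered by finitely many events $\{vX+wY\le t'S\}$. By (B), each satisfies

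$$\mathbb E_0[1+W;\ vX+wY\le t'S]\le e^{-s\Phi(v,w)}\,\mathbb E^{v,w}\big[(1+W)e^{t'S}\big]\le Ce^{-s\Phi(v,w)}.\tag{17}$$

Consequently $B_K$ contributes $O(e^{-(\kappa'+\epsilon)s})$ to $P(s)$, for some $\epsilon>0$. We may take $K=[0,1]$ and any $\kappa'<\inf_x\kappa(x)$. If $b=0$, then $\kappa\equiv1$, and (16) directly gives $P(s)\le(C+s)e^{-s}$.

*Lower bound.* Fix $x$, $a\ge0$ and $0<\epsilon<1$. The event $A_0$ occurs whenever

$$T_x\le as,\qquad X+Y\ge8/\epsilon,\qquad \rho'\le2,\qquad \rho>as/(1-\epsilon).$$

Since $W\ge1$ on $A_0$,

$$P(s)\ge\tfrac12e^{-s}\,\bar\nu\Big(\frac{as}{1-\epsilon}\Big)\big[\mathbb P_0(T_x\le as)-\mathbb P_0(X+Y<8/\epsilon)\big].$$

The last probability decays faster than any exponential, because $\Phi(t,t)\to\infty$ as $t\to\infty$.

Put $\phi(t)=\Phi(tx^2,t(1-x)^2)$. Cramér's theorem on the line, which needs no moment assumption [13], states that

$$-\frac1s\log\mathbb P_0(T_x\le as)\longrightarrow\sup_{t\ge0}\,[\phi(t)-at].$$

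Letting $\epsilon\to0$, we get

$$\limsup_{s\to\infty}-\frac1s\log P(s)\le1+ab+\sup_{t\ge0}\,[\phi(t)-at],$$

where the term $ab$ is absent if $a=0$. For $b=\infty$ take $a=0$. For $0<b<\infty$ take $a=\max\{0,\phi'(b-)\}$. In both cases the right side equals $\kappa(x)$, by concavity. For $b=0$ take $x=1/2$, where $\phi$ is finite and continuous, and let $a\to\infty$. The right side then tends to 1.

Combining the two bounds,

$$\boxed{\lim_{s\to\infty}-\frac1s\log P(s)=1+\inf_{0\le x\le1}\ \sup_{0\le t\le b}\Phi\big(tx^2,\,t(1-x)^2\big)}\tag{18}$$

### 3.2 The prefactor

Suppose that the equation $\langle r\,\mathrm{Ei}(rv)\rangle=-c$ has a root $v\in(0,b)$. By (14), this root maximizes $\Phi(\cdot,0)$, and $\kappa(1)=\langle e^{rv}\rangle$. The exponent in (2) is therefore the endpoint value in (18). We show that the whole of (2) holds provided

$$\kappa(x)>\kappa(1)\quad\text{for }0<x<1.\tag{19}$$

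Under $\mathbb E^{v,0}$ the variable $X$ has mean zero and variance $s\langle re^{rv}\rangle/v$. Its characteristic function is integrable (see the proof of (B)). The local limit theorem, used as by Bahadur and Rao [14], gives

$$\mathbb P_0(X<a)\sim e^{va}\,\Pi,\qquad \Pi=\frac{e^{-s\Phi(v,0)}}{\sqrt{2\pi sv\langle re^{rv}\rangle}},\tag{20}$$

for fixed $a$. It also gives $\mathbb P_0(X<a)\le Ce^{va}\Pi$ for all $a$.

Let first $c>0$, so that $\kappa(0)>\kappa(1)$ by (14). Choose $\theta>1$ with $\theta v<b$, and take $K=[0,\theta^{-1/2}]$. By (17), the event $B_K$ is negligible in (16). Outside it, $A_0\cup A_1$ implies $X\le\theta S$.

Fix a large constant $H$. Two parts of $\{X\le\theta S\}$ are also negligible, even after multiplication by $s$:

- On $Y\le Hs$, the argument of (17) gives the bound $Ce^{-s(\Phi(v,w)-Hw)}$. By (15), $\partial_w\Phi\to+\infty$ as $w\to0$, since $\partial_v\Phi$ stays bounded by concavity. For small $w$ the bound is exponentially smaller than $\Pi$.
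- On $S>s^{1/4}$, the same argument gives $Ce^{-s\Phi(v,0)-\epsilon s^{1/4}}$.

There remains $G=\{X\le\theta S,\ Y>Hs,\ S\le s^{1/4}\}$. On $G\cap A_1$ one has $1-y<2r/(Hs)$, so $s\,\mathbb P_0(G\cap A_1)=O(\Pi/H)$. On $G$, the event $A_0$ reads

$$X<g(Y),\qquad g(Y)=R+\frac{(\rho-\rho')^2}{Y-R}=R+O(s^{-1/2}).$$

By (20) and dominated convergence, $\mathbb P_0(G\cap A_0)\sim\langle e^{rv}\rangle^2\Pi$. Finally, $|D|\ge\frac12Hs\,|X-g(Y)|$ on $G$. Hence (11) and (B) give $\mathbb E_0[W-1;\,G\cap A_0]=O(\Pi/\sqrt H)$.

Letting $H\to\infty$ proves (2). For $c=0$ take $K=[1-\theta^{-1/2},\theta^{-1/2}]$ with $\theta$ close to 1. The event $G$ and its mirror image are disjoint and contribute equally, which gives the factor 2.

### 3.3 Validity and failure of the saddle-point formula

Suppose that both equations $\langle r\,\mathrm{Ei}(rv_\pm)\rangle=\mp c$ have roots and that

$$v_++v_-\le b.\tag{21}$$

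For $0<x<1$ take $t=[x^2/v_++(1-x)^2/v_-]^{-1}$. By the Cauchy–Schwarz inequality, $t\le v_++v_-$. The point $(tx^2,t(1-x)^2)$ lies inside the segment joining $(v_+,0)$ to $(0,v_-)$, so strict concavity gives (19). Thus (2) holds whenever $b=\infty$, which recovers the result of [6].

Condition (21) also holds for every gamma law of mean 1, and so for all Porter–Thomas laws. Here $b$ is the shape parameter and $\langle re^{rv}\rangle=(1-v/b)^{-b-1}$. Consider

$$\langle r\,\mathrm{Ei}(rv)\rangle-\log\frac v{b-v}.$$

As $v\to0$ it tends to $\gamma+\Gamma'(b+1)/\Gamma(b+1)>0$, where $\gamma$ is Euler's constant. Its derivative $[(1-v/b)^{-b-1}-(1-v/b)^{-1}]/v$ is positive. The expression is therefore positive, and both roots exist. Adding its values at $v_\pm$ gives $v_+v_-<(b-v_+)(b-v_-)$, which implies (21).

In general, however, (2) is false. Take $c=0$ and

$$\nu(dr)=(1-\epsilon)\,\delta_{r_\epsilon}(dr)+\epsilon\,be^{-br}dr,$$

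with $r_\epsilon$ fixed by $\langle r\rangle=1$. The saddle point exists, since $\langle r\,\mathrm{Ei}(rv)\rangle\to\infty$ as $v\to b$, and every quantity in (2) is finite. As $\epsilon\to0$, $\Phi$ converges on $[0,b)^2$ to its value for $r=1$. By (14) and (15),

$$\liminf_{\epsilon\to0}\,(\kappa(1)-1)\ge e^b-1-b\,\mathrm{Ei}(b),\qquad \lim_{\epsilon\to0}\,\big(\kappa(\tfrac12)-1\big)=\int_0^{b/2}e^tK_0(t)\,dt.$$

For $b\to0$ the right sides behave as $b\log(1/b)$ and $\frac12b\log(1/b)$. So for small $b$ and sufficiently small $\epsilon$, the true exponent (18) is strictly below $\langle e^{rv}\rangle$.

The lower bound of Section 3.1 shows the mechanism: one pole inside the gap, with residue of order $s$, pushes both levels away. This minimum does not grow continuously out of the endpoint. Whenever $v<b$, the choice $t=v/x^2$ gives $\kappa(x)>\kappa(1)$ for $x$ slightly below 1, because $\partial_w\Phi(v,0+)=\infty$.

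## 4 The $n$-th nearest-neighbor distribution

Assumption (12) is now dropped. We show that (4) holds if and only if

$$\bar\nu(u)=o\big(u^{-2}\log^2u\big),\qquad u\to\infty.\tag{22}$$

### 4.1 Location of $X$ and $Y$

We treat $X$. The same statements hold for $Y$ with left and right exchanged and $c$ replaced by $-c$. Put $\mu(t)=\langle(r-t)_+\rangle$. Under $\mathbb P_m$, the mean numbers of poles whose contribution to $X$ exceeds $t$ in modulus are as follows.

| Poles | Sign of contribution | Mean number |
|---|---|---|
| $y<0$ | positive | $s/t$ |
| $0<y<1$ | negative | $m(1-\mu(t))/t$ |
| $y>1$ | negative | $s\mu(t)/t$ |

Let $X^*$ be $X$ with positive contributions capped at $u_+$ and negative ones at $-u_-$. Direct integration gives

$$\mathbb E_mX^*=(s-m)\int_0^{u_-}\frac{1-\mu(t)}t\,dt+s\log\frac{u_+}{u_-}-cs.$$

Let $\ell=m+s\to\infty$. We take one cap equal to $\ell$ and the other equal to $u=\delta\ell\log\ell$, with $\delta>0$ fixed. Since $\mu(t)\to0$,

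$$\mathbb E_mX^*=(s-m)\log\ell+o(\ell\log\ell).\tag{23}$$

Let $\Delta$ be the deviation of $X^*$ from its mean, counted in the direction of the contributions capped at $u$. Suppose that the mean squares of these contributions sum to at most $\omega u^2$, where $\ell^{-2}\le\omega<1$. By the table, one may always take $\omega=2\ell/u$. The mean squares of the opposite contributions sum to at most $2\ell^2$.

Choose $\lambda=u^{-1}\log(1/\omega)=O(1/\ell)$, as in the Fuk–Nagaev method [15]. The function $e^z-1-z$ is at most $z^2/2$ for $z\le0$, and at most $(z/\lambda u)^2e^{\lambda u}$ for $0\le z\le\lambda u$. Hence $\log\mathbb E_me^{\lambda\Delta}\le\lambda^2\ell^2+\omega e^{\lambda u}=O(1)$, and

$$\mathbb P_m(\Delta>3u)\le C\omega^3.\tag{24}$$

A contribution of modulus above $u$ occurs with probability $O(\ell/u)=o(1)$. Since $\delta$ is arbitrary, (23) and (24) give for every $\nu$

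$$X,\ Y=(s-m)\log\ell+o(\ell\log\ell)\quad\text{in probability}.\tag{25}$$

### 4.2 The uniform law

Assume (22). It suffices to prove (4) along sequences for which $n/s$ has a limit $z\in[0,\infty]$. Below, $m$ is $n-1$, $n$ or $n+1$. Note that $X,Y>2R$ implies $\iota=2$, while $X,Y<0$ implies $\iota=0$.

*Case $z<1$.* Take $u_+=\ell$ and $u_-=u$, with $\delta$ so small that $\mathbb E_mX^*\ge8u$. Condition (22) gives $\mu(t)=o(t^{-1}\log^2t)$. The mean squares of the negative contributions sum to at most $2mu+2s\int_0^u\mu(t)\,dt$. We may therefore take

$$\omega=C\Big(\frac n{s\log s}+\frac{\log s}s\Big),\qquad \omega^3=o(n^2/s^2).$$

Also $\mathbb P(R>2u)\le2\bar\nu(u)=o(s^{-2})$. So, outside an event of probability $o(n^2/s^2)$, one has $X>2R$ unless some pole contributes less than $-u$ to $X$. The mean number of such poles is at most

$$\frac{m+s\mu(u)}u=o(n/s).$$

The event $\iota=0$ requires such a pole for $X$ and also one for $Y$. Two distinct poles do this with probability $o(n^2/s^2)$. A single pole can do it only if it is inner and has $r>u/2$. This has probability at most $m\bar\nu(u/2)=o(n/s^2)$. Thus

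$$\mathbb P_m(\iota\ne2)=o(n/s),\qquad \mathbb P_m(\iota=0)=o(n^2/s^2).$$

By (25) and (A), $\mathbb E_m|W-1|=o(1/s)$. Now $p_n=(s/n)p_{n-1}$ and $p_{n+1}\le(s/n)^2p_{n-1}$, and $W\le1$ when $\iota=0$. Equation (10) gives $P_n\sim p_{n-1}$.

*Case $z>1$.* Take $u_+=u$ and $u_-=\ell$, with $\delta$ so small that $\mathbb E_mX^*\le-4u$. We may take $\omega=2s/u=o(s/n)$. Outside an event of probability $O(\omega^3)$, one has $X<0$ unless a pole with $y<0$ contributes more than $u$. Likewise $Y<0$ unless a pole with $y>1$ contributes more than $u$. These two exceptions are independent, and each has probability at most $s/u$. Hence

$$\mathbb P_m(\iota\ne0)=o(s/n),\qquad \mathbb P_m(\iota=2)=o(s^2/n^2).$$

Since $s\ge s_0$, (A) gives $\mathbb E_m|W-1|=o(s/n)$. Equation (10) gives $P_n\sim p_{n+1}$.

*Case $z=1$.* The three Poisson weights in (10) are asymptotically equal, and by (A) we may replace $W$ by 1. The density bound in (A) shows that $|X|$ and $|Y|$ tend to infinity in probability. So, with probability tending to 1, $\iota$ is the number of positive members of the pair $(X,Y)$, and adding an inner pole does not change it. The sum of the three probabilities in (10) therefore tends to 1.

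In each case the answer is asymptotic to the smaller of $p_{n-1}$ and $p_{n+1}$. This proves (4).

### 4.3 Necessity of the condition

Let $\nu$ be arbitrary, fix $n\ge1$, and let $s\to\infty$. By (25), the first term of (10) is asymptotic to $p_{n-1}$.

In the third term, suppose that the last inner pole has $r>3s\log s$. Apply (25) to the remaining poles. With conditional probability tending to 1, one has $X,Y<-s\log s$. Then $\iota=0$ and $W\to1$ in probability. Hence

$$\frac{P_n(s)}{p_{n-1}(s)}\ge(1-o(1))\Big[1+\frac{s^2\,\bar\nu(3s\log s)}{n(n+1)}\Big].\tag{26}$$

If (3) holds for even one $n\ge1$, then $s^2\bar\nu(3s\log s)\to0$. This is equivalent to (22).

## 5 Star graphs and long rectangles

For a fixed rectangle, the Poisson property of the $e_j$ is conjectural. It can be justified in two iterated limits, where the secular function is a sum $\sum_{j\le N}f_j$ over many channels.

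*Star graphs.* Take $N$ bonds with rationally independent lengths $L_j$ of mean 1. Impose the Kirchhoff condition at the center and Dirichlet conditions at the free ends. The wave numbers solve $\sum_j\cot kL_j=0$. In the variable $E=Nk/\pi$, this corresponds to $c=0$ and

$$f_j(E)=\frac\pi N\cot(\pi d_jE),\qquad d_j=L_j/N.$$

The poles of $f_j$ have density $d_j$ and residue $1/L_j$. Suppose the empirical law of the lengths tends to a law $\Lambda$ on $(0,\infty)$ with mean 1. Then the residue law tends to the image $\nu$ of $L\,\Lambda(dL)$ under $r=1/L$. Every $\nu$ arises in this way. We first average over the whole spectrum and then let $N\to\infty$.

*Long rectangles.* Take the Dirichlet rectangle $[0,a]\times[0,\pi]$ with a scatterer at $(\xi a,y_0)$, where $y_0/\pi$ is irrational. Let $k=N+\zeta$ with $0<\zeta<1$. For $j\le N$ put $k_j=\sqrt{k^2-j^2}$ and $d_j=k_j^{-1}/\sum_ik_i^{-1}$. Consider a window of $a^{1/3}$ mean spacings above the energy $k^2$, and let $a\to\infty$.

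Expand the Green function in transverse modes. The regularized contribution of the modes $j>N$ tends to a constant, and we choose the self-adjoint extension so that the right side of (1) is $c$. Up to vanishing errors in amplitudes and phases, the open modes give

$$f_j(E)=-\frac{4\pi d_j\sin^2jy_0}{\cot\theta_j+\cot\theta_j'},\qquad (\theta_j,\theta_j')=(\xi,\,1-\xi)\,(ak_j+\pi d_jE).$$

The poles have density $d_j$ and residues $4\sin^2jy_0\,\sin^2\theta_j$. For almost every $(\zeta,\xi)$ the $2N$ frequencies are rationally independent, because the $1/k_j$ are linearly independent analytic functions of $k$. The $d_j$ are monotone and $O(N^{-1/2})$. Summation by parts then shows that $jy_0$ equidistributes with these weights as $N\to\infty$. The residue law therefore tends to the Dirichlet law of Section 1.

*Convergence.* In the first limit, Weyl's theorem makes all phases independent and uniform, as in [16]. As $N\to\infty$, one has $\max_jd_j\to0$. The poles in a bounded interval, marked by their residues, thus converge to the Poisson process of Section 2. The corresponding $f_j$ converge to $r/(E-e)$.

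Consider next the channels with no pole within distance $A$ of a fixed $E$. They give independent symmetric terms, bounded by $C\bar r_j$ divided by the distance to the nearest pole. Here $\bar r_j=1/L_j$ for the graph and $\bar r_j=1$ for the rectangle. The sum of $\mathbb E\min(1,f_j^2)$ over these terms is at most $C\sum_jd_j\min(\bar r_j,\bar r_j^2/A)$. It tends to zero as $A\to\infty$, uniformly in $N$, so these channels are negligible.

It follows that $(F(0),F(s),M)$ converges in law. So does the number of levels in $(0,s]$,

$$\mathcal N_s=M+\mathbf 1\{F(0)>c\}-\mathbf 1\{F(s)>c\}.$$

For any stationary spectrum of density 1,

$$\int(t-s)_+\,P_n(dt)=\mathbb E\,(n+1-\mathcal N_s)_+.$$

These convex functions of $s$ converge, and hence so do their derivatives. Thus all spacing distributions of both systems converge weakly to (10).

For example, let the bond lengths have a density proportional to $L^{\alpha-1}$ near zero, with $\alpha>0$. Then $\bar\nu(u)\asymp u^{-1-\alpha}$. The exponent (18) equals the Poisson value 1, and the laws (3) and (4) hold exactly when $\alpha\ge1$.

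## 6 Conclusion

We have studied the solutions of (1) with Poisson poles, independent positive residues of mean 1, and any real $c$. The results are the following.

(i) Every $P_n(s)$ is given by the positive formula (10).

(ii) For each $s_0>0$, uniformly in $n\ge1$ and $s\ge s_0$,

$$P_n(s)\sim e^{-s}\min\Big\{\frac{s^{n-1}}{(n-1)!},\ \frac{s^{n+1}}{(n+1)!}\Big\}\qquad(n+s\to\infty)$$

if and only if $\bar\nu(u)=o(u^{-2}\log^2u)$. This covers periodic and Dirichlet boundary conditions. When the condition fails, (3) fails for every $n\ge1$.

(iii) Under assumption (12), the decay exponent of $P(s)$ is given by (18). Formula (2), including its prefactor, holds under condition (19), and in particular for bounded and Porter–Thomas residues. There are residue laws for which its saddle point exists but its exponent is too large.

(iv) These distributions are the limiting spacing laws of the star graphs and long rectangles of Section 5.

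When the infimum in (18) is attained inside $(0,1)$, or when no saddle point exists, only the exponent of $P(s)$ has been determined. For a rectangle of fixed shape the results rest on the Poisson model of the unperturbed levels, as do those of [6].

## Appendix

**The characteristic function.** Let $\mathbf k=(k_1,k_2)$. By the symmetry $y\to1-y$, we may assume $|k_2|\ge|k_1|$. With $h=1/(y-1)$, one has $|dy|=dh/h^2$ and

$$\mathbf k\cdot J=rh\Big(k_2-\frac{k_1}{1+h}\Big)=\frac{rh\,(k_2-k_1+k_2h)}{1+h}.$$

Outer poles have $h>-1$ and inner poles have $h<-1$. We restrict $r$ to a compact interval $I\subset(0,\infty)$ with $\nu(I)>0$. Below, $\eta$ denotes small positive constants.

Suppose $r|k_2|\le1/6$. If $\frac12\le r|k_2h|\le1$, then $|\mathbf k\cdot J|\in[\frac14,\frac32]$. This gives one outer and one inner $y$-interval, each of length $r|k_2|$.

Suppose $r|k_2|\ge4$. Define $h_0>0$ by $rh_0(|k_2-k_1|+|k_2|h_0)=1$, so that $h_0\le(r|k_2|)^{-1/2}\le\frac12$. Choose the sign of $h$ so that $k_2h(k_2-k_1)\ge0$. For $h_0/2\le|h|\le h_0$ one has $|\mathbf k\cdot J|\in[\frac16,2]$. This gives an outer $y$-interval of length $1/h_0\ge\sqrt{r|k_2|}$, at distance at least 1 from $[0,1]$.

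Using continuity and positivity for intermediate $\mathbf k$, we obtain

$$\int_{y\notin[0,1]}\langle1-\cos\mathbf k\cdot J\rangle\,dy\ge\eta\min(|\mathbf k|,|\mathbf k|^{1/2}).\tag{27}$$

Let $\varphi$ be the characteristic function of one inner contribution, and let $J'$ be an independent copy of $J$. Restricting $J'$ to a bounded set gives, for small $\mathbf k$,

$$1-|\varphi|^2=\mathbb E\,[1-\cos\mathbf k\cdot(J-J')]\ge\eta|\mathbf k|.$$

Moreover, $|\varphi|<1$ for $\mathbf k\ne0$. Also $\varphi\to0$ at infinity by van der Corput's lemma, since the hyperbola (5) has non-zero curvature. Thus $|\varphi|\le e^{-\eta\min(|\mathbf k|,1)}$.

Combine this with (27) and apply Fourier inversion. For $s\ge s_0$, the pair $(X,Y)$ has under $\mathbb P_m$ a joint density $O(\ell^{-2})$ and marginal densities $O(\ell^{-1})$.

**Proof of (A).** Since $\int_{\mathbb R}\langle1-\cos(k_1r/y)\rangle\,dy=\pi|k_1|$, one has

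$$1-|\mathbb E_me^{ik_1X}|^2\le C\ell|k_1|.$$

Apply the standard truncation inequality to the difference of two independent copies of $X$, and likewise for $Y$. It shows that $(X,Y)/\ell$ lies in some fixed square of side $1/\epsilon$ with probability $1-O(\epsilon)$.

The set $\{|x_1x_2-d|\le\epsilon\}$ meets any such square in area at most

$$2\int_0^{1/\epsilon}\min\Big(\frac1\epsilon,\frac{2\epsilon}t\Big)dt=O\Big(\epsilon\log\frac2\epsilon\Big),\qquad 0<\epsilon\le1.$$

Hence $\mathbb P_m(|D|\le\epsilon\ell^2\mid\rho,\rho')\le C\epsilon\log(2/\epsilon)$. By (11), $\ell|W-1|$ is bounded in $L^{3/2}$. If $|X|/\ell$ and $|Y|/\ell$ diverge, this variable tends to zero in probability, and therefore in mean. This proves (A).

**Proof of (B).** Under the tilted law, the outer poles have intensity $s\,e^{rv/y+rw/(1-y)}dy\,\nu(dr)$. For $s\ge1$ this is at least $\eta\,dy\,\nu(dr)$ on the set where $r\in I$ and $\operatorname{dist}(y,[0,1])\ge1$.

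We can therefore split off from $(X,Y)$ an independent infinitely divisible summand with this fixed intensity. Its jumps are bounded, so the derivatives of its characteristic exponent grow at most polynomially. By the large-$\mathbf k$ estimate above, its characteristic function is $O(e^{-\eta|\mathbf k|^{1/2}})$. Its density is thus a Schwartz function, bounded by $C(1+x_1^2)^{-1}(1+x_2^2)^{-1}$. Conditioning on the other summand and integrating first over $x_1$ and then over $x_2$ gives (B).

**The function $\Phi$.** With $\sigma=y/(y-1)\in(0,\infty)$, the exponent in (6) becomes

$$r\Big(v+w-\frac v\sigma-w\sigma\Big)\le r\big(\sqrt v-\sqrt w\big)^2.$$

So $\Phi$ is finite on $[0,b)^2$ and on the diagonal $v=w$. It is continuous there by dominated convergence. Since $|dy|/(y(y-1))=d\sigma/\sigma$,

$$(\partial_v+\partial_w)\Phi=\Big\langle re^{r(v+w)}\int_0^\infty e^{-rv/\sigma-rw\sigma}\,\frac{d\sigma}\sigma\Big\rangle,$$

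which is (15). For $w=0$, the substitution $t=-1/y$ leads to

$$\mathrm{p.v.}\int_{-1}^\infty(1-e^{-rvt})\,\frac{dt}{t^2}=e^{rv}-1-rv\,\mathrm{Ei}(rv),$$

which gives (14). Both integrals appear, in other variables, in [6].
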